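\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\les}{\lesssim}
\newcommand{\comma}{,\qquad}
\newcommand{\EE}{\mathcal E}
\newcommand{\YY}{\mathcal Y}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\title[Final states of the Boussinesq equations]{Final states of the Boussinesq equations with Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the selection of the final state for the viscous Boussinesq equations without thermal diffusion in a bounded planar domain with no-slip walls. We prove that the initial densities which do not converge to their stably stratified rearrangement are dense in $L^\infty$. Indeed, every datum can be changed by at most $\delta$, on any given set of positive measure, so that potential energy of order $\delta^2$ is never released. We also prove that, for every initial velocity and every profile ordered with the heavy fluid on top, some rearrangement of the profile evolves back to it at an exponential rate. These solutions are smooth for positive times when the profile is smooth. No smallness is assumed.
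\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec01}

The subject of this paper is the limit, as $t\to\infty$, of the density in the Boussinesq system
\begin{align}
\begin{split}
&u_t-\Delta u+u\cdot\nabla u+\nabla p=\rho e_2\\
&\rho_t+u\cdot\nabla\rho=0\\
&\nabla\cdot u=0,
\end{split}\label{EQ01}
\end{align}
posed in a smooth bounded domain $\Omega\subseteq\mathbb R^2$ with the no-slip condition
\begin{equation}
u|_{\partial\Omega}=0\label{EQ02}
\end{equation}
and the data $(u,\rho)(0)=(u_0,\rho_0)$. The unknowns $u$ and $p$ are the velocity and the pressure. We follow \cite{KMZ} in calling $\rho$ the density, although with the sign in \eqref{EQ01} it is the fluid with larger $\rho$ that rises. Every function $G(x_2)$ is a steady state with $u=0$. It is stably stratified if $G$ is nondecreasing, while a layer in which $G$ decreases has the heavy fluid on top and is subject to the Rayleigh--Taylor instability. Viscosity brings the fluid to rest and the distribution function of $\rho$ is conserved. The natural candidate for the final state is therefore the rearrangement $\rho_0^*$ of $\rho_0$ which is a nondecreasing function of~$x_2$. This is the state of least potential energy, introduced by Lorenz~\cite{Lo}; cf.~the discussion and the numerical experiments in \cite{DWZZ}. When $\rho(t)\to\rho_0^*$, we say that the solution \emph{sorts} the density.

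Global regularity for \eqref{EQ01} is due to Chae~\cite{C} and Hou and Li~\cite{HL} in the absence of boundaries; for \eqref{EQ02}, see \cite{LPZ,HKZ,J}, and \cite{He,Z} for rough data. Doering, Wu, Zhao, and Zheng~\cite{DWZZ} showed, with stress-free walls, that the velocity decays and that the hydrostatic balance is reached in a weak norm. Kukavica, Massatt, and Ziane~\cite{KMZ} treated \eqref{EQ02}, proving that $\Vert u\Vert_{H^1}\to0$, that the viscous and buoyancy forces balance in the limit, and that $\Vert\rho\Vert_{H^1}\leq C_\epsilon e^{\epsilon t}$ for all $\epsilon>0$. See \cite{AKZ,AJ,BCN} for further results of this type and \cite{KPY} for examples of growth. None of these works identifies the limit of $\rho$ for general data. Sorting is known for small smooth perturbations of a stable profile which vanish, together with their normal derivatives, on the walls of a channel. This was proven by Dalibard, Guillod, and Leblond~\cite{DGL} for the Stokes-transport system and by Park~\cite{P} for \eqref{EQ01}; what happens without monotonicity is left open in \cite{DGL}. For large solutions of the inhomogeneous Navier--Stokes equations, Jiang and Wang~\cite{JW} showed that all weak limit points are hydrostatic and that sorting occurs exactly when all of the available potential energy is dissipated. The counterexamples to sorting of which we are aware are of a special nature: unstable steady states and flows that leave such a density invariant (cf.~\cite{JW}), or containers with several wells. Since the unstable states are nonlinearly unstable \cite{JJ,JW}, one might expect that, at least in a convex container, every solution sorts once a thin closed set of data is excluded.

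We show that this is not the case. Our first main result, Theorem~\ref{T01}, states that sorting holds on no open subset of $L^\infty$, whatever the domain and the initial velocity. Given any bounded density, any set $B$ of positive measure, and any $\delta>0$, one can modify the density on $B$ by at most $\delta$ so that an explicit amount of potential energy, of the optimal order $\delta^2$, stays in the fluid forever. The original solution may be large, and nothing is assumed about its long-time behavior.

The second main result, Theorem~\ref{T02}, concerns the most unstable state of all, in which the whole fluid is upside down. We prove that its basin of attraction projects onto the entire space of initial velocities. Namely, for every $u_0$ and every nonincreasing $G$, there is a rearrangement $\rho_0$ of $G$ by a $C^1$ diffeomorphism such that $\rho(t)\to G(x_2)$ at an exponential rate. The same holds for any profile whose stable layers are sufficiently weak. If $G\in H^1$, these solutions lie in the class considered in \cite{KMZ}, and their $H^1$ norm is bounded. In the last main result, Theorem~\ref{T03}, we show that they are $C^\infty$ for $t>0$ when $G$ is smooth. Conversely, every solution that turns the fluid completely upside down is of this type (Theorem~\ref{T04}).

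Both constructions rest on one idea. We assign to each particle a density which depends on the height that it will have at a late time $T$, making the particles that end up higher also heavier. Since the flow depends compactly on the initial density, this self-referential condition can be met by Schauder's theorem. The resulting solution has a large potential energy at time $T$, and hence a large total energy at all earlier times, uniformly in~$T$. Prescribing unstable coordinates at the final time is a classical device of local invariant manifold theory (cf.~\cite{Sh}), and Lemma~\ref{L04} is a cone condition of the kind used there. Likewise, rearrangement and convexity inequalities for the potential energy are standard in the study of \emph{stable} states \cite{Lo,HM,P,JW,JZ}. We combine the two in order to treat unstable states, without linearizing and without a spectral gap.

We also state what is not proven. The perturbation in Theorem~\ref{T01} is only bounded and measurable, and we do not know whether it can be taken continuous. The theorem does not exclude that sorting holds on a residual set of data, and we do not settle this generic form of the problem.

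\section{Main theorems}\label{sec02}

Throughout, $\Omega$ is a smooth, bounded, and connected domain of diameter $d$, and $[z_-,z_+]$ is the range of $x_2$ on~$\overline\Omega$. We write $\langle f,g\rangle=\int_\Omega fg$. As in \cite{CF,T}, let $V$ be the space of divergence-free fields in $H_0^1(\Omega)$, and let $A$ be the Stokes operator, with the domain $D(A)=H^2(\Omega)\cap V$. Its first eigenvalue is denoted by $\lambda_1$, so that
\begin{equation}
\Vert\nabla v\Vert_{L^2}^2\geq\lambda_1\Vert v\Vert_{L^2}^2\comma v\in V.\label{EQ03}
\end{equation}
For a space-time cylinder $Q$, the space $W^{2,1}_q(Q)$ consists of the functions $v$ such that $v$, $v_t$, $\nabla v$, and $D^2v$ belong to $L^q(Q)$. We set $Q_t=\Omega\times(t,t+1)$.

Let $(u_0,\rho_0)\in D(A)\times L^\infty(\Omega)$. By a solution of \eqref{EQ01}--\eqref{EQ02} we mean one for which $u\in W^{2,1}_3(Q_t)$ for all $t\geq0$ and $\rho(t)=\rho_0\circ X_t^{-1}$, where
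\begin{equation*}
\partial_tX_t(a)=u(X_t(a),t)\comma X_0(a)=a.
\end{equation*}
Since $W^{2,3}(\Omega)\subseteq C^1(\overline\Omega)$, each $X_t$ is an area-preserving $C^1$ diffeomorphism of $\overline\Omega$ which fixes the boundary. There is exactly one such solution (Lemma~\ref{L01}), and for $\rho_0\in H^1\cap L^\infty$ it is the one studied in~\cite{KMZ}.

Two functions are called equimeasurable if they have the same distribution function. For $g\in L^\infty(\Omega)$, we denote by $g^*$ the nondecreasing function of $x_2$ which is equimeasurable with~$g$. The available energy
\begin{equation*}
\EE(t)=\frac12\Vert u(t)\Vert_{L^2}^2+\int_\Omega\bigl(\rho_0^*-\rho(t)\bigr)x_2
\end{equation*}
is nonnegative and nonincreasing; cf.~\eqref{EQ13} and Lemma~\ref{L05}. The first theorem shows that a small and localized change of the data keeps it away from zero.

\begin{thm}\label{T01}
Let $u_0\in D(A)$ and $f\in L^\infty(\Omega)$. Let $B\subseteq\Omega$ be a set of positive measure, and let $\delta>0$. Then there exists $\rho_0\in L^\infty(\Omega)$, with
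\begin{equation}
\rho_0=f\ \text{ in }\Omega\setminus B\comma
\Vert\rho_0-f\Vert_{L^\infty}\leq\delta\comma
\int_\Omega\rho_0=\int_\Omega f,\label{EQ04}
\end{equation}
such that the solution of \eqref{EQ01}--\eqref{EQ02} with the data $(u_0,\rho_0)$ satisfies
\begin{equation}
\EE(t)\geq\kappa:=\frac{\delta^2|B|^2}{16\,d\,(\delta+\osc_Bf)}\comma t\geq0.\label{EQ05}
\end{equation}
Consequently,
\begin{equation}
\lim_{t\to\infty}\int_\Omega\bigl(\rho_0^*-\rho(t)\bigr)x_2\geq\kappa,\label{EQ06}
\end{equation}
and there is no sequence $t_n\to\infty$ along which $\rho(t_n)$ converges to $\rho_0^*$, even weakly.
\end{thm}

Above, $\osc_Bf$ is the essential oscillation of $f$ on~$B$. By \eqref{EQ06}, every weak limit point of $\rho(t)$ either fails to be a nondecreasing function of the height or fails to be a rearrangement of $\rho_0$. The theorem does not say which of the two occurs. The power of $\delta$ in \eqref{EQ05} cannot be improved. Indeed, if $u_0=0$ and $f=x_2$, then every $\rho_0$ obeying \eqref{EQ04} has
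\begin{equation*}
\EE(0)=\frac12\Vert\rho_0-x_2\Vert_{L^2}^2-\frac12\Vert\rho_0^*-x_2\Vert_{L^2}^2\leq\frac12\delta^2|B|.
\end{equation*}

In the next statement, we prescribe the initial velocity and the final state, and we solve for the initial arrangement of the fluid.

\begin{thm}\label{T02}
Let $u_0\in D(A)$, and let $G\colon[z_-,z_+]\to\mathbb R$ be such that
\begin{equation}
G(z)-Lz\ \text{ is nonincreasing for some }L\in[0,\lambda_1^2/4).\label{EQ07}
\end{equation}
Denote $\mu=\frac12\bigl(\lambda_1+\sqrt{\lambda_1^2-4L}\bigr)$. Then there exists an area-preserving $C^1$ diffeomorphism $\Phi=(\Phi_1,\Phi_2)$ of $\overline\Omega$, fixing $\partial\Omega$, such that the solution of \eqref{EQ01}--\eqref{EQ02} with the data $u_0$ and $\rho_0=G(\Phi_2)$ satisfies
\begin{equation}
\int_t^\infty\Vert u(s)\Vert_{L^2}\,ds\leq\frac{\Vert u_0\Vert_{L^2}}{\mu}e^{-\mu t}\comma t\geq0\label{EQ08}
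\end{equation}
and
\begin{equation}
\Vert u(t)\Vert_{L^2}+\Vert\rho(t)-G(x_2)\Vert_{L^1}+\Vert X_t-\Phi\Vert_{C^1}\leq Ce^{-\mu t/7}\comma t\geq0,\label{EQ09}
\end{equation}
where $C$ depends on $\Omega$, $G$, $L$, and $\Vert u_0\Vert_{H^2}$. If $G\in H^1$, then $\sup_{t\geq0}\Vert\rho(t)\Vert_{H^1}<\infty$.
\end{thm}

The main case is $L=0$, which allows every nonincreasing profile, of any amplitude and possibly with jumps. In general, \eqref{EQ07} restricts only the stable layers, and it requires that their internal waves be overdamped: the number $-\mu$ is the fast root for the oscillator $\ddot\xi+\lambda_1\dot\xi+L\xi=0$. In particular, if $0\leq G'\leq L$, the theorem also yields, for every initial velocity, a solution which does sort the density.

Although the transport equation has no smoothing effect, the solutions in Theorem~\ref{T02} gain regularity, because their density at time $t$ is determined by the velocity at later times.

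\begin{thm}\label{T03}
Assume, in addition to \eqref{EQ07}, that $G\in C^\infty([z_-,z_+])$. Then the solution in Theorem~\ref{T02} belongs to $C^\infty(\overline\Omega\times(0,\infty))$, and for all $k\in\mathbb N$ and $t_0>0$ we have
\begin{equation}
\Vert u(t)\Vert_{C^k}+\Vert\rho(t)-G(x_2)\Vert_{C^k}\leq C_{k,t_0}e^{-\mu t/8}\comma t\geq t_0.\label{EQ10}
\end{equation}
\end{thm}

Restarting the solution at a small positive time, we obtain $C^\infty$ data in the basin of $G$ whose velocity is arbitrarily close to $u_0$ in~$V$.

\section{Proof of the density of non-sorting data}\label{sec03}

We begin with the basic facts on solutions with a bounded density. Existence and uniqueness are known \cite{He,Z}, but we include a proof since we need the continuity in the weak topology. The notation $a\les b$ stands for $a\leq Cb$, with $C$ depending on $\Omega$, $\Vert u_0\Vert_{H^2}$, and the bound on $\Vert\rho_0\Vert_{L^\infty}$.

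We use the maximal regularity for the Stokes system \cite{SvW,GS} in the following form. If $1<q<\infty$ and $v$ solves
\begin{equation*}
v_t-\Delta v+\nabla\pi=F\comma\nabla\cdot v=0\comma v|_{\partial\Omega}=0
\end{equation*}
in $Q=\Omega\times(0,2)$ with $v(0)=0$, then
\begin{equation}
\Vert v\Vert_{W^{2,1}_q(Q)}\leq C_q\Vert F\Vert_{L^q(Q)}.\label{EQ11}
\end{equation}
For $q=3$, one may allow $v(0)\in D(A)$ and add $C\Vert v(0)\Vert_{H^2}$ on the right; cf.~\cite[Section~3]{KMZ}.

\begin{lemma}\label{L01}
For every $(u_0,\rho_0)\in D(A)\times L^\infty(\Omega)$, there is a unique solution of \eqref{EQ01}--\eqref{EQ02}, and
\begin{equation}
\Vert u(t)\Vert_{H^1}+\Vert u\Vert_{W^{2,1}_3(Q_t)}\les1\comma t\geq0.\label{EQ12}
\end{equation}
If $\rho_0^{(n)}\rightharpoonup\rho_0$ weakly-$*$ in $L^\infty$, with $u_0$ fixed, then for every $T>0$ we have $u^{(n)}\to u$ in $C([0,T];L^2)$ and $X^{(n)}\to X$ uniformly on $\overline\Omega\times[0,T]$.
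\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L01}]
For any solution, $u$ solves the two-dimensional Navier--Stokes equations with a force bounded by $\Vert\rho_0\Vert_{L^\infty}$. The classical estimates \cite{CF,T} give $\Vert u(t)\Vert_{H^1}^2+\int_t^{t+1}\Vert u\Vert_{H^2}^2\les1$. Since
\begin{equation*}
\Vert u\cdot\nabla u\Vert_{L^3}\leq\Vert u\Vert_{L^{12}}\Vert\nabla u\Vert_{L^4}\les\Vert u\Vert_{H^2}^{1/2},
\end{equation*}
the function $\rho e_2-u\cdot\nabla u$ is bounded in $L^3(Q_t)$, uniformly in~$t$. We obtain \eqref{EQ12} by applying \eqref{EQ11} to $u$ on $(0,2)$ and, on later intervals, to the product of $u$ with a cut-off function in time.

To prove uniqueness, consider two solutions with the same data, and set $w=u-\tilde u$ and $r(t)=\Vert X_t-\tilde X_t\Vert_{L^2}$. We extend the velocities by zero outside~$\Omega$. As the flows preserve the area,
\begin{equation*}
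\frac12\frac{d}{dt}r^2\leq\Vert\nabla u\Vert_{L^\infty}r^2+r\Vert w\Vert_{L^2}
\end{equation*}
and
\begin{equation*}
\frac12\frac{d}{dt}\Vert w\Vert_{L^2}^2+\Vert\nabla w\Vert_{L^2}^2
\leq\Vert\nabla u\Vert_{L^\infty}\Vert w\Vert_{L^2}^2+\langle\rho_0,w_2\circ X_t-w_2\circ\tilde X_t\rangle.
\end{equation*}
As in \cite{CDL}, we use the inequality $|w(x)-w(y)|\leq C|x-y|(\mathcal M\nabla w(x)+\mathcal M\nabla w(y))$, where $\mathcal M$ is the maximal function. It shows that the last term is at most $Cr\Vert\nabla w\Vert_{L^2}$. Since $\Vert\nabla u\Vert_{L^\infty}$ is locally integrable in time, Young's and Gronwall's inequalities give $r=0$ and $w=0$.

Next, consider solutions with $\rho_0^{(n)}\rightharpoonup\rho_0$. By \eqref{EQ12} and the Aubin--Lions lemma, a subsequence of $u^{(n)}$ converges to some $u$ in $C([0,T];L^2)\cap L^3(0,T;C^1(\overline\Omega))$ for every~$T$. By Gronwall's inequality, the flows converge uniformly to the flow $X$ of~$u$. For $\phi\in C(\overline\Omega)$, we get
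\begin{equation*}
\langle\rho^{(n)}(t),\phi\rangle=\langle\rho_0^{(n)},\phi\circ X_t^{(n)}\rangle\to\langle\rho_0,\phi\circ X_t\rangle.
\end{equation*}
Hence $(u,\rho_0\circ X_t^{-1})$ is a solution with the data $(u_0,\rho_0)$, and by uniqueness the whole sequence converges. Taking $\rho_0^{(n)}$ smooth and uniformly bounded, in which case solutions exist by \cite{HKZ,KMZ}, we also obtain the existence.
\end{proof}

Denote by $Y_t$ the second component of $X_t$, i.e., the height at time $t$ as a function of the initial position. It belongs to the set
\begin{equation*}
\YY=\{Y\in C(\overline\Omega):Y\text{ is equimeasurable with }x_2\},
\end{equation*}
which we equip with the uniform metric. Note that every level set of a function $Y\in\YY$ has measure zero. We have
\begin{equation*}
\int_\Omega\rho(t)x_2=\langle\rho_0,Y_t\rangle\comma
\int_\Omega\rho(t)u_2(t)=\frac{d}{dt}\langle\rho_0,Y_t\rangle.
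\end{equation*}
Thus, testing the first equation in \eqref{EQ01} with $u$ leads to
\begin{equation}
\frac12\Vert u(T)\Vert_{L^2}^2-\langle\rho_0,Y_T\rangle+\int_t^T\Vert\nabla u\Vert_{L^2}^2
=\frac12\Vert u(t)\Vert_{L^2}^2-\langle\rho_0,Y_t\rangle\comma 0\leq t\leq T.\label{EQ13}
\end{equation}
The same test shows that $\Vert u(t)\Vert_{L^2}\leq\Vert u(s)\Vert_{L^2}+(t-s)\Vert\rho_0\Vert_{L^2}$ for $s\leq t$, whence
\begin{equation}
\Vert u(t)\Vert_{L^2}\les\frac1\epsilon\int_{t-\epsilon}^t\Vert u\Vert_{L^2}+\epsilon\comma 0<\epsilon\leq t.\label{EQ14}
\end{equation}
By \eqref{EQ13} and \eqref{EQ03}, we have $\int_0^\infty\Vert u\Vert_{L^2}^2<\infty$, and then \eqref{EQ14} implies, as in \cite{DWZZ,KMZ}, that
\begin{equation}
\Vert u(t)\Vert_{L^2}\to0\qquad\text{as }t\to\infty.\label{EQ15}
\end{equation}

The following lemma allows us to let the initial density depend on the future heights of the particles.

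\begin{lemma}\label{L02}
Let $u_0\in D(A)$ and $m,T>0$. Assume that $\Psi\colon\YY\to L^2(\Omega)$ is continuous and that $\Vert\Psi(Y)\Vert_{L^\infty}\leq m$ for all $Y\in\YY$. Then there exists $\rho_0\in L^\infty(\Omega)$ such that the solution with the data $(u_0,\rho_0)$ satisfies $\rho_0=\Psi(Y_T)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L02}]
The set $\mathcal K=\{g:\Vert g\Vert_{L^\infty}\leq m\}$ is closed and convex in $L^2(\Omega)$, and it is sequentially compact in the weak-$*$ topology. By Lemma~\ref{L01}, the map $\rho_0\mapsto\Psi(Y_T)$ from $\mathcal K$ to itself sends weakly-$*$ convergent sequences to sequences converging in $L^2$. It is therefore continuous in $L^2$ and has a compact range, and Schauder's theorem provides a fixed point.
\end{proof}

We are now ready to prove the first theorem.

\begin{proof}[Proof of Theorem~\ref{T01}]
First, we replace $f$ on $B$ with a step function. Let $B_1,\dots,B_N$ be those among the sets
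\begin{equation*}
\{a\in B:k\delta/2\leq f(a)<(k+1)\delta/2\}\comma k\in\mathbb Z,
\end{equation*}
which have positive measure. Then
\begin{equation}
N\leq\frac{2(\delta+\osc_Bf)}{\delta}.\label{EQ16}
\end{equation}
Define $\tilde f$ to be the average of $f$ over $B_j$ on each $B_j$, and $\tilde f=f$ outside~$B$. Clearly, $|\tilde f-f|\leq\delta/2$.

Next, we make the upper half of each $B_j$ heavier than its lower half. For $Y\in\YY$, choose $c_j\in[z_-,z_+]$ such that $|B_j\cap\{Y<c_j\}|=|B_j|/2$, which is possible since the level sets of $Y$ are null. Set
\begin{equation*}
h[Y]=-\frac\delta2\sum_{j=1}^N\mathbf 1_{B_j}\sgn(Y-c_j).
\end{equation*}
If $c_j<c_j'$ are two such medians, then $B_j\cap\{c_j\leq Y\leq c_j'\}$ is null, so $h[Y]$ does not depend on the choice. If $Y^{(n)}\to Y$ in $\YY$, then every limit point of the medians of $Y^{(n)}$ is a median of $Y$. Hence every subsequence of $h[Y^{(n)}]$ has a further subsequence converging to $h[Y]$ a.e., and $Y\mapsto h[Y]$ is continuous from $\YY$ to $L^2$. Also, $h=h[Y]$ satisfies
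\begin{equation}
|h|\leq\frac\delta2\comma h=0\ \text{ in }\Omega\setminus B\comma\int_{B_j}h=0\quad(j=1,\dots,N).\label{EQ17}
\end{equation}

The point of this definition is that $h[Y]$ is negatively correlated with $Y$, uniformly over~$\YY$. Since $Y$ is equimeasurable with $x_2$, we have $|\{|Y-c|\leq s\}|\leq2ds$ for all $c\in\mathbb R$ and $s>0$. Therefore,
\begin{equation*}
\int_{B_j}|Y-c_j|\geq\int_0^\infty(|B_j|-2ds)_+\,\mathrm ds=\frac{|B_j|^2}{4d}.
\end{equation*}
Using the last identity in \eqref{EQ17}, the Cauchy--Schwarz inequality, and \eqref{EQ16}, we get
\begin{equation*}
\langle h[Y],Y\rangle=-\frac\delta2\sum_{j=1}^N\int_{B_j}|Y-c_j|\leq-\frac{\delta|B|^2}{8dN}\leq-\kappa.
\end{equation*}
Denote $M(g)=\int_\Omega g^*x_2$. By Lemma~\ref{L05} in the Appendix, $\langle\tilde f,Y\rangle\leq M(\tilde f)$, and thus
\begin{equation}
\langle\tilde f+h[Y],Y\rangle\leq M(\tilde f)-\kappa\comma Y\in\YY.\label{EQ18}
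\end{equation}

Now, apply Lemma~\ref{L02} with $\Psi(Y)=\tilde f+h[Y]$ and $T=n\in\mathbb N$. We obtain solutions whose initial densities satisfy $\rho_0^{(n)}=\tilde f+h[Y_n^{(n)}]$. For $0\leq t\leq n$, the energy identity \eqref{EQ13} and \eqref{EQ18} give
\begin{equation}
\frac12\Vert u^{(n)}(t)\Vert_{L^2}^2-\langle\rho_0^{(n)},Y_t^{(n)}\rangle
\geq-\langle\rho_0^{(n)},Y_n^{(n)}\rangle\geq\kappa-M(\tilde f).\label{EQ19}
\end{equation}
Along a subsequence, $\rho_0^{(n)}\rightharpoonup\rho_0=\tilde f+h$ weakly-$*$ in $L^\infty$. The conditions \eqref{EQ17} are preserved in the limit, and so $\rho_0$ satisfies \eqref{EQ04}. By Lemma~\ref{L01}, we may pass to the limit in \eqref{EQ19} for each fixed $t$. For the solution with the data $(u_0,\rho_0)$, this yields
\begin{equation}
\EE(t)=\frac12\Vert u(t)\Vert_{L^2}^2-\langle\rho_0,Y_t\rangle+M(\rho_0)\geq\kappa+M(\rho_0)-M(\tilde f)\comma t\geq0.\label{EQ20}
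\end{equation}

It remains to compare the last two terms. On each $B_j$, the constant $\tilde f$ is the average of $\rho_0$, while $\tilde f=\rho_0$ outside~$B$. Jensen's inequality shows that $\int_\Omega(\tilde f-c)_+\leq\int_\Omega(\rho_0-c)_+$ for all $c\in\mathbb R$, and the two functions have the same integral. By Lemma~\ref{L05}, we get $M(\tilde f)\leq M(\rho_0)$, and \eqref{EQ05} follows from \eqref{EQ20}. Finally, $\EE$ is nonincreasing, so \eqref{EQ05} and \eqref{EQ15} imply \eqref{EQ06}.
\end{proof}

We note that the proof uses the equations only through the monotonicity of the energy, the decay \eqref{EQ15}, and the weak continuity in Lemma~\ref{L01}. It therefore applies to any model of buoyancy-driven flow with these three properties.

\section{Convergence to a prescribed state}\label{sec04}

In this section, we prove Theorems~\ref{T02} and~\ref{T03}. We first observe that exponential decay of the velocity in a weak norm forces the flow to converge in~$C^1$.

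\begin{lemma}\label{L03}
Assume that a solution satisfies $\int_t^{t+1}\Vert u\Vert_{L^2}\leq Ke^{-\mu t}$ for all $t\geq0$, where $K,\mu>0$. Then there is an area-preserving $C^1$ diffeomorphism $\Phi$ of $\overline\Omega$, fixing $\partial\Omega$, such that
\begin{equation}
\Vert u(t)\Vert_{L^2}+\Vert X_t-\Phi\Vert_{C^1}\les e^{-\mu t/7}\comma t\geq0,\label{EQ21}
\end{equation}
with the constant depending also on $K$ and~$\mu$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L03}]
By the Gagliardo--Nirenberg inequality $\Vert u\Vert_{C^1}\leq C\Vert u\Vert_{L^2}^{1/7}\Vert u\Vert_{W^{2,3}}^{6/7}$, H\"older's inequality in time, and \eqref{EQ12}, we have
\begin{equation*}
\int_t^{t+1}\Vert u\Vert_{C^1}\les\left(\int_t^{t+1}\Vert u\Vert_{L^2}\right)^{1/7}\les e^{-\mu t/7}.
\end{equation*}
Thus $\int_t^\infty\Vert u\Vert_{C^1}\les e^{-\mu t/7}$. By Gronwall's inequality, $X_t$ and $X_t^{-1}$ are Lipschitz, uniformly in~$t$. Integrating $\partial_tX_t=u\circ X_t$ and its gradient, we find that $X_t$ converges in $C^1$, at the stated rate, to a map~$\Phi$. The limit is onto and bi-Lipschitz, has the Jacobian equal to one, and fixes the boundary. The bound on $\Vert u(t)\Vert_{L^2}$ follows from \eqref{EQ12} for $t\leq1$, and from \eqref{EQ14} with $\epsilon=e^{-\mu t/2}$ for $t\geq1$.
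\end{proof}

\begin{proof}[Proof of Theorem~\ref{T02}]
By \eqref{EQ07}, the function $G$ has bounded variation, and so it is continuous outside a countable set. Since the level sets of the functions in $\YY$ are null, the map $\Psi(Y)=G(Y)$ satisfies the assumptions of Lemma~\ref{L02}. Hence, for every $T>0$, there is a solution with the initial velocity $u_0$ and
\begin{equation}
\rho_0=G(Y_T).\label{EQ22}
\end{equation}
In other words, $\rho(T)=G(x_2)$. We claim that every such solution decays at a rate which is independent of~$T$.

Let $\Gamma$ be an antiderivative of~$G$. The condition \eqref{EQ07} implies
\begin{equation*}
\Gamma(y)-\Gamma(z)\leq G(z)(y-z)+\frac L2(y-z)^2\comma y,z\in[z_-,z_+].
\end{equation*}
We take $y=Y_t(a)$ and $z=Y_T(a)$ and integrate over $a\in\Omega$. The left side contributes zero, because $Y_t$ and $Y_T$ are equimeasurable. By \eqref{EQ22}, we obtain
\begin{equation}
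\langle\rho_0,Y_T-Y_t\rangle\leq\frac L2\Vert Y_T-Y_t\Vert_{L^2}^2.\label{EQ23}
\end{equation}
Since the flow preserves the area, we also have
\begin{equation}
\Vert Y_T-Y_t\Vert_{L^2}\leq\int_t^T\Vert u\Vert_{L^2}.\label{EQ24}
\end{equation}
Using \eqref{EQ03}, \eqref{EQ23}, and \eqref{EQ24} in the energy identity \eqref{EQ13}, we arrive at
\begin{equation*}
2\lambda_1\int_t^T\Vert u\Vert_{L^2}^2\leq\Vert u(t)\Vert_{L^2}^2+L\left(\int_t^T\Vert u\Vert_{L^2}\right)^2\comma0\leq t\leq T.
\end{equation*}
Lemma~\ref{L04} in the Appendix then gives
\begin{equation}
\int_t^T\Vert u\Vert_{L^2}\leq\frac{\Vert u_0\Vert_{L^2}}{\mu}e^{-\mu t}\comma0\leq t\leq T,\label{EQ25}
\end{equation}
which is the claim.

Next, we send $T$ to infinity. Denote by the superscript $(n)$ the solution corresponding to $T=n$. Along a subsequence, $\rho_0^{(n)}\rightharpoonup\rho_0$ weakly-$*$ in $L^\infty$. From now on, $(u,\rho)$ is the solution with the data $(u_0,\rho_0)$. By Lemma~\ref{L01} and \eqref{EQ25}, it satisfies \eqref{EQ08}. Hence Lemma~\ref{L03} provides a diffeomorphism $\Phi$ with \eqref{EQ21}. For $n\geq t$, we have by \eqref{EQ24} and \eqref{EQ25}
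\begin{equation*}
\Vert Y_n^{(n)}-\Phi_2\Vert_{L^2}\leq\frac{\Vert u_0\Vert_{L^2}}{\mu}e^{-\mu t}+\Vert Y_t^{(n)}-Y_t\Vert_{L^2}+\Vert Y_t-\Phi_2\Vert_{L^2}.
\end{equation*}
Letting first $n\to\infty$ and then $t\to\infty$, we see that $Y_n^{(n)}\to\Phi_2$ in $L^2$, and thus a.e.\ along a further subsequence. As $\Phi_2\in\YY$, the function $G$ is continuous at $\Phi_2(a)$ for a.e.~$a$. Therefore, $\rho_0^{(n)}=G(Y_n^{(n)})\to G(\Phi_2)$ a.e., and we conclude that $\rho_0=G(\Phi_2)$.

It follows that
\begin{equation}
\rho(t)=G(\eta(t))\comma\text{where }\eta(t)=\Phi_2\circ X_t^{-1}.\label{EQ26}
\end{equation}
By \eqref{EQ21}, the quantity $\epsilon(t)=\Vert\eta(t)-x_2\Vert_{L^\infty}=\Vert\Phi_2-Y_t\Vert_{L^\infty}$ is at most $Ce^{-\mu t/7}$. Estimating $|G(\eta)-G(x_2)|$ by the variation of $G$ over $[x_2-\epsilon(t),x_2+\epsilon(t)]\cap[z_-,z_+]$ and integrating, we get
\begin{equation*}
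\Vert\rho(t)-G(x_2)\Vert_{L^1}\leq2d\,\epsilon(t)\operatorname{Var}G,
\end{equation*}
which completes the proof of \eqref{EQ09}. The $H^1$ bound holds since $\rho(t)$ is the composition of $G(x_2)$ with the uniformly bi-Lipschitz maps $\Phi\circ X_t^{-1}$.
\end{proof}

For nonincreasing profiles, the exponential rate is not a feature of our construction. It holds for every solution that ends upside down.

\begin{thm}\label{T04}
Let $G\colon[z_-,z_+]\to\mathbb R$ be nonincreasing, let $u_0\in D(A)$, and let $\rho_0$ be equimeasurable with $G(x_2)$. Assume that $\rho(t_n)\rightharpoonup G(x_2)$ weakly in $L^2$ for some sequence $t_n\to\infty$. Then $\rho_0=G(\Phi_2)$ for an area-preserving $C^1$ diffeomorphism $\Phi$ of $\overline\Omega$, and \eqref{EQ09} holds with $\mu=\lambda_1$. If $G$ is smooth, then the conclusion of Theorem~\ref{T03} holds as well.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{T04}]
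Denote $D(t)=\int_t^\infty\Vert\nabla u\Vert_{L^2}^2$. Setting $T=t_n$ in \eqref{EQ13} and using \eqref{EQ15}, we get
\begin{equation*}
D(t)=\frac12\Vert u(t)\Vert_{L^2}^2+\int_\Omega G(x_2)x_2-\langle\rho_0,Y_t\rangle\leq\frac12\Vert u(t)\Vert_{L^2}^2,
\end{equation*}
where we applied Lemma~\ref{L05} to $-\rho_0$, for which $(-\rho_0)^*=-G(x_2)$. By \eqref{EQ03}, this gives $D'\leq-2\lambda_1D$, so that $D(t)\leq\frac12\Vert u_0\Vert_{L^2}^2e^{-2\lambda_1t}$. Thus Lemma~\ref{L03} applies with $\mu=\lambda_1$. In particular, $\rho(t)\rightharpoonup\rho_0\circ\Phi^{-1}$, whence $\rho_0\circ\Phi^{-1}=G(x_2)$. This is \eqref{EQ26}, and \eqref{EQ09} follows as before. The proof of Theorem~\ref{T03} below uses only \eqref{EQ09} and \eqref{EQ26}.
\end{proof}

We finally turn to the higher regularity.

\begin{proof}[Proof of Theorem~\ref{T03}]
In this proof, $W^{k,5}(Q_t)$ is the isotropic Sobolev space in the three variables $(x,t)$. For $k\geq1$, it is an algebra and embeds into $W^{k-1,\infty}(Q_t)$. We write $v\in\mathcal W^k$ if $\sup_{t\geq t_0}\Vert v\Vert_{W^{k,5}(Q_t)}<\infty$ for every $t_0>0$. We show by induction that
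\begin{equation}
u,\ u_t,\ D^2u\in\mathcal W^k\comma k=0,1,2,\dots.\label{EQ27}
\end{equation}

By \eqref{EQ12} and the embedding $W^{2,1}_3\subseteq L^\infty$, the velocity is bounded. Also,
\begin{equation*}
\Vert\nabla u\Vert_{L^5(Q_t)}^5\leq\int_t^{t+1}\Vert\nabla u\Vert_{L^2}^2\Vert\nabla u\Vert_{L^\infty}^3\les1.
\end{equation*}
Hence $\rho e_2-u\cdot\nabla u\in\mathcal W^0$, and \eqref{EQ11} with $q=5$ and a cut-off in time gives \eqref{EQ27} for $k=0$. By the parabolic Sobolev embedding, $\nabla u$ is then bounded on $\Omega\times(t_0,\infty)$ for every $t_0>0$.

Assume now that \eqref{EQ27} holds for some $k\geq0$. Then $u\in\mathcal W^{k+1}$ and $\nabla u\in\mathcal W^k$. We first consider the density. There is $\sigma\in(0,1)$ such that $\Vert u\Vert_{C^{k+1}}\leq C\Vert u\Vert_{L^2}^\sigma\Vert u\Vert_{W^{k+2,5}}^{1-\sigma}$, with the norms taken in the space variable. Together with \eqref{EQ09} and \eqref{EQ27}, this shows that
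\begin{equation*}
\int_{t_0}^\infty\Vert u\Vert_{C^{k+1}}<\infty\comma t_0>0.
\end{equation*}
Differentiating the equation for the trajectories and using Gronwall's inequality, we find that the maps $X_s\circ X_t^{-1}$ are bounded in $C^{k+1}(\overline\Omega)$, uniformly in $s\geq t\geq t_0$. Their second components converge, as $s\to\infty$, to the function $\eta(t)$ from \eqref{EQ26}. Thus the spatial derivatives of $\eta$ up to the order $k+1$ are bounded for $t\geq t_0$. We have $\eta_t=-u\cdot\nabla\eta$ and $u\in W^{k,\infty}(\Omega\times(t_0,\infty))$. By induction on the number of time derivatives, all space-time derivatives of $\eta$ up to the order $k+1$ are bounded. Therefore,
\begin{equation}
\rho=G(\eta)\in\mathcal W^{k+1}.\label{EQ28}
\end{equation}

Next, we estimate the highest time derivative $w=\partial_t^{k+1}u\in\mathcal W^0$. It is divergence-free, vanishes on $\partial\Omega$, and satisfies
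\begin{equation*}
w_t-\Delta w+u\cdot\nabla w+\nabla\pi=R:=\partial_t^{k+1}\rho\,e_2-\sum_{j=0}^{k}\binom{k+1}{j+1}\partial_t^ju_t\cdot\partial_t^{k-j}\nabla u.
\end{equation*}
In each product in the sum, one factor lies in $\mathcal W^0$ and the other is bounded for $t\geq t_0$. For $k=0$ this holds since $\nabla u$ is bounded. For $k\geq1$ it holds since $u_t,\nabla u\in\mathcal W^k$ and one of the orders $j$ and $k-j$ is at most $k-1$. By \eqref{EQ28}, we get $R\in\mathcal W^0$. We apply \eqref{EQ11} to $\chi w$, where $\chi$ is a cut-off function in time. The term $u\cdot\nabla(\chi w)$ is absorbed using the boundedness of $u$ and
\begin{equation*}
\Vert\nabla(\chi w)\Vert_{L^5}\leq\epsilon\Vert D^2(\chi w)\Vert_{L^5}+C_\epsilon\Vert\chi w\Vert_{L^5}.
\end{equation*}
This gives
\begin{equation}
w_t,\ \nabla w,\ D^2w\in\mathcal W^0.\label{EQ29}
\end{equation}
To justify the estimate, one performs it on the difference quotients in time of $\partial_t^ku$, which belong to $W^{2,1}_5$ by \eqref{EQ27} and whose right-hand sides obey the same bounds.

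From \eqref{EQ27} and \eqref{EQ29}, we obtain $\nabla u,u_t\in\mathcal W^{k+1}$. With \eqref{EQ28}, it follows that
\begin{equation*}
F=\rho e_2-u\cdot\nabla u-u_t\in\mathcal W^{k+1}.
\end{equation*}
For $0\leq j\leq k$, the function $\partial_t^ju$ solves the stationary Stokes problem with the force $\partial_t^jF$. By the regularity theory for this problem \cite[Theorem~IV.6.1]{G}, we have
\begin{equation*}
\Vert\partial_t^ju\Vert_{W^{k+3-j,5}(\Omega)}\leq C\Vert\partial_t^jF\Vert_{W^{k+1-j,5}(\Omega)}.
\end{equation*}
Together with \eqref{EQ29}, this shows that $D^2u\in\mathcal W^{k+1}$, and the induction is complete.

By \eqref{EQ27} and \eqref{EQ28}, all derivatives of $u$ and $\rho$ are bounded on $\overline\Omega\times[t_0,\infty)$. Interpolating between \eqref{EQ09} and the bound in $C^l$, with $l$ sufficiently large compared to $k$, we obtain \eqref{EQ10}.
\end{proof}

\appendix
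\section{Gronwall and rearrangement inequalities}\label{seca}

We collect here two elementary lemmas. The first one, which gives \eqref{EQ25}, is a Gronwall inequality in which the information propagates backward from the final time.

\begin{lemma}\label{L04}
Let $\lambda>0$ and $0\leq L<\lambda^2/4$, and set $\mu=\frac12(\lambda+\sqrt{\lambda^2-4L})$. Assume that $x\colon[0,T]\to[0,\infty)$ is continuous, denote $y(t)=\int_t^Tx$, and suppose that
\begin{equation}
2\lambda\int_t^Tx^2\leq x(t)^2+Ly(t)^2\comma0\leq t\leq T.\label{EQ30}
\end{equation}
Then $x\geq\mu y$ and $y(t)\leq\mu^{-1}x(0)e^{-\mu t}$ on $[0,T]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L04}]
We may assume that $x\not\equiv0$. Let $T_0\in(0,T]$ be the first zero of $y$, so that $x=0$ on $(T_0,T]$. For $t<T_0$, the Cauchy--Schwarz inequality gives $y(t)^2\leq(T_0-t)\int_t^Tx^2$. By \eqref{EQ30}, we get
\begin{equation*}
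\frac{x(t)^2}{y(t)^2}\geq\frac{2\lambda}{T_0-t}-L\to\infty\qquad\text{as }t\to T_0^-.
\end{equation*}
Fix $\sigma\in[\lambda/2,\mu)$, and note that $\lambda\sigma>\sigma^2+L$. Suppose that $x\leq\sigma y$ somewhere in $[0,T_0)$. Then there is a last such time $t_1<T_0$, and we have $x(t_1)=\sigma y(t_1)$ and $x\geq\sigma y$ on $[t_1,T]$. Since $\dot y=-x$,
\begin{equation*}
2\int_{t_1}^Tx^2\geq2\sigma\int_{t_1}^Txy=\sigma y(t_1)^2.
\end{equation*}
Now \eqref{EQ30} at $t=t_1$ gives $\lambda\sigma\leq\sigma^2+L$, a contradiction. Letting $\sigma\to\mu$, we obtain $x\geq\mu y$. This means that $\dot y\leq-\mu y$ and $y(0)\leq x(0)/\mu$, and the conclusion follows.
\end{proof}

The second lemma contains the two classical properties of $M(g)=\int_\Omega g^*x_2$ which were used above. They go back to Hardy, Littlewood, and P\'olya~\cite{HLP}.

\begin{lemma}\label{L05}
Let $g,\tilde g\in L^\infty(\Omega)$.
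\begin{enumerate}
\item[(i)] If $Y$ is equimeasurable with $x_2$, then $\langle g,Y\rangle\leq M(g)$.
\item[(ii)] If $\int_\Omega\tilde g=\int_\Omega g$ and $\int_\Omega(\tilde g-c)_+\leq\int_\Omega(g-c)_+$ for all $c\in\mathbb R$, then $M(\tilde g)\leq M(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L05}]
For $z\in(z_-,z_+)$, denote $m(z)=|\Omega\cap\{x_2>z\}|$ and
\begin{equation*}
K_g(z)=\inf_{c\in\mathbb R}\left(c\,m(z)+\int_\Omega(g-c)_+\right),
\end{equation*}
and note that $K_g=K_{g^*}$. If $|S|=m(z)$, then $\int_Sg\leq K_g(z)$. Equality holds for the function $g^*$ and the set $S=\{x_2>z\}$, as is seen by taking for $c$ the value of $g^*$ at the height~$z$. By the layer-cake formula,
\begin{equation*}
\langle g,Y\rangle=z_-\int_\Omega g+\int_{z_-}^{z_+}\int_{\{Y>z\}}g\,dx\,dz
\leq z_-\int_\Omega g+\int_{z_-}^{z_+}K_g(z)\,dz=M(g),
\end{equation*}
which is (i). The assumptions in (ii) imply $K_{\tilde g}\leq K_g$, so (ii) follows from the last equality.
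\end{proof}

\begin{thebibliography}{DWZZ}

\bibitem[AJ]{AJ} M.S.~Ayd{\i}n and P.C.~Jayanti, \emph{Fractional regularity, global persistence, and asymptotic properties of the Boussinesq equations on bounded domains}, arXiv:2403.12509.

\bibitem[AKZ]{AKZ} M.S.~Ayd{\i}n, I.~Kukavica, and M.~Ziane, \emph{On asymptotic properties of the Boussinesq equations}, arXiv:2304.00481.

\bibitem[BCN]{BCN} F.~Bleitner, E.~Carlson, and C.~Nobili, \emph{Large-time behavior of the 2D thermally non-diffusive Boussinesq equations with Navier-slip boundary conditions}, arXiv:2309.05400.

\bibitem[C]{C} D.~Chae, \emph{Global regularity for the 2D Boussinesq equations with partial viscosity terms}, Adv. Math. \textbf{203} (2006), 497--513.

\bibitem[CF]{CF} P.~Constantin and C.~Foias, \emph{Navier--Stokes equations}, University of Chicago Press, 1988.

\bibitem[CDL]{CDL} G.~Crippa and C.~De~Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. \textbf{616} (2008), 15--46.

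\bibitem[DGL]{DGL} A.-L.~Dalibard, J.~Guillod, and A.~Leblond, \emph{Long-time behavior of the Stokes-transport system in a channel}, arXiv:2306.00780.

\bibitem[DWZZ]{DWZZ} C.R.~Doering, J.~Wu, K.~Zhao, and X.~Zheng, \emph{Long time behavior of the two-dimensional Boussinesq equations without buoyancy diffusion}, Phys. D \textbf{376/377} (2018), 144--159.

\bibitem[G]{G} G.P.~Galdi, \emph{An introduction to the mathematical theory of the Navier--Stokes equations. Steady-state problems}, 2nd ed., Springer, 2011.

\bibitem[GS]{GS} Y.~Giga and H.~Sohr, \emph{Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier--Stokes equations in exterior domains}, J. Funct. Anal. \textbf{102} (1991), 72--94.

\bibitem[HLP]{HLP} G.H.~Hardy, J.E.~Littlewood, and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem[He]{He} L.~He, \emph{Smoothing estimates of 2d incompressible Navier--Stokes equations in bounded domains with applications}, J. Funct. Anal. \textbf{262} (2012), 3430--3464.

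\bibitem[HM]{HM} D.~Holliday and M.E.~McIntyre, \emph{On potential energy density in an incompressible, stratified fluid}, J. Fluid Mech. \textbf{107} (1981), 221--225.

\bibitem[HL]{HL} T.Y.~Hou and C.~Li, \emph{Global well-posedness of the viscous Boussinesq equations}, Discrete Contin. Dyn. Syst. \textbf{12} (2005), 1--12.

\bibitem[HKZ]{HKZ} W.~Hu, I.~Kukavica, and M.~Ziane, \emph{On the regularity for the Boussinesq equations in a bounded domain}, J. Math. Phys. \textbf{54} (2013), 081507.

\bibitem[JJ]{JJ} F.~Jiang and S.~Jiang, \emph{On instability and stability of three-dimensional gravity driven viscous flows in a bounded domain}, Adv. Math. \textbf{264} (2014), 831--863.

\bibitem[JZ]{JZ} F.~Jiang and X.~Zheng, \emph{Stability of monotonically non-increasing density profiles of gravity-driven non-homogeneous viscous fluids}, arXiv:2612.22301.

\bibitem[JW]{JW} S.~Jiang and Q.~Wang, \emph{Relaxation to hydrostatic equilibria for two-dimensional inhomogeneous incompressible viscous flows under a conservative force}, arXiv:2512.19281.

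\bibitem[J]{J} N.~Ju, \emph{Global regularity and long-time behavior of the solutions to the 2D Boussinesq equations without diffusivity in a bounded domain}, arXiv:1508.06176.

\bibitem[KPY]{KPY} A.~Kiselev, J.~Park, and Y.~Yao, \emph{Small scale formation for the 2D Boussinesq equation}, arXiv:2211.05070.

\bibitem[KMZ]{KMZ} I.~Kukavica, D.~Massatt, and M.~Ziane, \emph{Asymptotic properties of the Boussinesq equations with Dirichlet boundary conditions}, arXiv:2109.14672.

\bibitem[LPZ]{LPZ} M.-J.~Lai, R.~Pan, and K.~Zhao, \emph{Initial boundary value problem for two-dimensional viscous Boussinesq equations}, Arch. Ration. Mech. Anal. \textbf{199} (2011), 739--760.

\bibitem[Lo]{Lo} E.N.~Lorenz, \emph{Available potential energy and the maintenance of the general circulation}, Tellus \textbf{7} (1955), 157--167.

\bibitem[P]{P} J.~Park, \emph{Long time stability and instability in the two-dimensional Boussinesq system with kinematic viscosity}, arXiv:2404.00985.

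\bibitem[Sh]{Sh} L.P.~Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR Sb. \textbf{3} (1967), 353--371.

\bibitem[SvW]{SvW} H.~Sohr and W.~von~Wahl, \emph{On the regularity of the pressure of weak solutions of Navier--Stokes equations}, Arch. Math. (Basel) \textbf{46} (1986), 428--439.

\bibitem[T]{T} R.~Temam, \emph{Infinite-dimensional dynamical systems in mechanics and physics}, 2nd ed., Springer, 1997.

\bibitem[Z]{Z} D.~Zhou, \emph{Global regularity of the two-dimensional Boussinesq equations without diffusivity in bounded domains}, arXiv:1510.01960.

\end{thebibliography}

\end{document}
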